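\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}

\newcommand\poi{\mathbb{N}}
\DeclareMathOperator{\tw}{tw}

\title{A short proof for a layered-wheel-like construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Chudnovsky, Fischer, Hajebi, Spirkl and Walczak constructed graphs of arbitrarily large treewidth and girth that exclude a fixed wall and a fixed complete bipartite graph as induced minors, whose vertices of degree at least four are far apart, and whose outerstring induced subgraphs have bounded treewidth. The graphs are easy to describe, but their analysis relies on several structure theorems for induced minors.

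We give a short, elementary proof of their theorem, for the same graphs. It uses none of those structure theorems and yields small explicit constants: the graphs exclude the $(12\times12)$-wall and $K_{8,8}$ as induced minors, and their outerstring induced subgraphs have treewidth at most seven.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}

By the Grid Theorem of Robertson and Seymour \cite{RS}, large treewidth forces a subdivision of a large wall as a subgraph. For induced subgraphs the situation is far less tidy. The \emph{layered wheels} of Sintiari and Trotignon \cite{ST}, and their later variants \cite{ABBT,CT}, have large treewidth for a different reason: they consist of many disjoint induced paths with an edge between every two of them.

Chudnovsky, Fischer, Hajebi, Spirkl and Walczak \cite{CFHSW} found a particularly simple family of this kind and used it to prove the theorem below, with unspecified constants $L$ and $t_0$. We give a new proof, which also supplies the constants.

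\begin{theorem}[Chudnovsky, Fischer, Hajebi, Spirkl, Walczak \cite{CFHSW}]\label{main}
Let\/ $L=7$ and\/ $t_0=12$. For all\/ $g,k\in\poi$, some graph\/ $G$ satisfies all of the following.
\begin{enumerate}[{\rm (i)}]
\item\label{m1} $G$ has a linear model of\/ $K_k$, and hence\/ $\tw(G)\ge k-1$.
\item\label{m2} Neither\/ $W_{t_0\times t_0}$ nor\/ $K_{t_0,t_0}$ is an induced minor of\/ $G$.
\item\label{m3} Distinct vertices of degree at least four are at distance at least\/ $2^g$ in\/ $G$.
\item\label{m4} The girth of\/ $G$ is at least\/ $g$.
\item\label{m5} Every outerstring induced subgraph of\/ $G$ has treewidth at most\/ $L$.
\end{enumerate}
\end{theorem}

Trotignon had conjectured that, once a wall and a complete bipartite graph are excluded as induced minors, large treewidth forces an outerstring induced subgraph of large treewidth (see \cite[Conjecture 1.4]{CFHSW}). The construction of Alecu, Bonnet, Bureo Villafana and Trotignon \cite{ABBT} refutes this, and Theorem~\ref{main} refutes it for graphs of large girth.

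The work lies in (\ref{m2}) and (\ref{m5}). In \cite{CFHSW}, the only earlier proof we know of, walls are excluded through a result of \cite{AAKST} that turns wall induced minors into induced subgraphs. Complete bipartite graphs are excluded through the structure theorem of Chudnovsky, Hajebi and Spirkl \cite{CHS}, after an analysis of the paths between two vertices. Property (\ref{m5}) uses Korhonen's grid theorem for graphs of bounded degree \cite{Korhonen} and balanced separators in two auxiliary graphs.

Our proof needs none of these tools. Its starting point is that a connected set of vertices either is a path with at most three neighbors, or contains a ``hub'' in its highest row (Lemma~\ref{top}). Cutting repeatedly at such hubs gives one tree decomposition, from which both the statement about walls and (\ref{m5}) follow. We exclude $K_{8,8}$ by sorting its branch sets by height and counting the columns they meet. Beyond textbook facts on treewidth, we use only the Jordan curve theorem. We also recover the strengthening of (\ref{m5}) given in \cite[Theorem 6.2]{CFHSW}; see Theorem~\ref{stronger}.

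Several ideas come from \cite{CFHSW}, starting with the construction itself. Our tree decomposition is a direct form of their observation that contracting the vertical edges of an induced subgraph leaves a series-parallel graph. Lemmas~\ref{cross} and~\ref{climb} adapt to arbitrary connected sets the blocking arguments that they apply to paths between two vertices (their Lemmas 4.3 and 4.4). Using long thetas to limit the attachments of a connected set to a star is also their idea (their Lemma 5.9). What is new is the direct treatment of the induced models, and the replacement of the separator argument by a look at the torsos. Columns serve as barriers in a similar way, for a different family of graphs, in work of Bonnet and Chang and its extension in \cite{CMPR}.

\subsection{Definitions and notation}

Graphs are finite and simple, and $\poi=\{1,2,\ldots\}$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ that have a neighbor in $X$.

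A graph $F$ is an \emph{induced minor} of $G$ if there are pairwise disjoint connected sets $X_v\subseteq V(G)$ for $v\in V(F)$, called \emph{branch sets}, such that for $u\ne v$, an edge joins $X_u$ to $X_v$ exactly when $uv\in E(F)$. A \emph{linear model} of $K_k$ is such a family for $F=K_k$ in which every branch set induces a path. About the wall $W_{t\times t}$ we need to know only that it is connected, has maximum degree at most three, and has treewidth at least $t$.

A \emph{tree decomposition} $(T,\chi)$ of $G$ assigns a \emph{bag} $\chi(t)\subseteq V(G)$ to each node $t$ of a tree $T$, so that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ for which all bags can be chosen of size at most $w+1$. The \emph{torso} at $t$ is obtained from $G[\chi(t)]$ by making $\chi(t)\cap\chi(t')$ a clique for each neighbor $t'$ of $t$. If all torsos have treewidth at most $w$, then $\tw(G)\le w$: every clique of a graph lies in a bag of each of its tree decompositions, so decompositions of the torsos can be glued along these cliques.

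An \emph{outerstring graph} is the intersection graph of a family of curves in the closed upper half-plane, each having one end, its \emph{foot}, on the horizontal axis. Induced subgraphs of outerstring graphs are outerstring. For $\ell\ge2$, an \emph{$\ell$-long theta} is a graph formed by three internally disjoint paths of length at least $\ell$ between two vertices, its \emph{ends}, with no further edges.

\section{The construction}

We use the graphs of \cite[Construction 2.1]{CFHSW}, with the layers renumbered so that the vertex called $P^x_{g+k-i}$ there becomes $(x,i)$.

\begin{construction}\label{construction}
For\/ $g,k\in\poi$, the vertices of\/ $G_k^g$ are the pairs of integers\/ $(x,i)$ with\/ $0\le x\le 2^{g+k}$ and\/ $g\le i<g+k$. Call\/ $(x,i)$ a \emph{hub} if\/ $x$ is an odd multiple of\/ $2^i$. There are two kinds of edges.
\begin{enumerate}[{\rm (i)}]
\item A \emph{horizontal} edge joins\/ $(x,i)$ to\/ $(x+1,i)$ whenever both are vertices.
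\item A \emph{vertical} edge joins each hub\/ $(x,i)$ to each vertex\/ $(x,j)$ with\/ $j<i$.
\end{enumerate}
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.8cm,line width=0.25mm,
  dot/.style={circle,fill,inner sep=1.1pt},
  hub/.style={circle,draw,fill=white,inner sep=2.2pt}]
\foreach \i in {0,1,2,3} {\draw (0,\i) -- (16,\i);}
\node[left] at (0,0) {$g$};
\foreach \i in {1,2,3} {\node[left] at (0,\i) {$g+\i$};}
\foreach \x/\h/\j in {2/1/0,6/1/0,10/1/0,14/1/0,4/2/1,12/2/1,8/3/2}
  {\draw (\x,\h) -- (\x,\j); \node[dot] at (\x,\j) {};}
\foreach \x/\h/\j in {4/2/0,12/2/0,8/3/1,8/3/0}
  {\draw (\x,\h) to[bend right=28] (\x,\j); \node[dot] at (\x,\j) {};}
\foreach \x/\h in {2/1,6/1,10/1,14/1,4/2,12/2,8/3} {\node[hub] at (\x,\h) {};}
\foreach \x in {1,3,...,15} {\node[hub] at (\x,0) {};}
\end{tikzpicture}
\caption{The graph $G_4^g$. Hubs are white; other vertices of degree at most two are omitted.}
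\label{fig}
\end{figure}

See Figure~\ref{fig}. Throughout Sections 2--5 we fix $g,k\in\poi$ and write $G=G_k^g$. The vertex $(x,i)$ lies in \emph{column} $x$ and \emph{row} $i$, and $i$ is its \emph{height}. Columns increase from left to right. The \emph{height} of a nonempty set is the largest height of its vertices.

We use three immediate facts without further comment. A connected set meets an interval of columns. A column contains at most one hub, and contains one only if it is a multiple of $2^g$. A hub is equal or adjacent to every vertex of its column that is not higher than it.

\begin{lemma}\label{easy}
The rows of\/ $G$ form a linear model of\/ $K_k$, distinct vertices of degree at least four are at distance at least\/ $2^g$, and the girth of\/ $G$ exceeds\/ $2^{g+1}$.
\end{lemma}

\begin{proof}
Each row induces a path, and the hub $(2^i,i)$ has a neighbor in every row below it. Vertices of degree at least four are hubs, and the columns of distinct hubs differ by at least $2^g$. Finally, each column induces a forest, so the leftmost and rightmost columns of a cycle are distinct. The cycle has a vertical edge in each of them, so they differ by at least $2^g$, and the cycle has at least $2^{g+1}$ horizontal edges as well.
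\end{proof}

The rest of the proof rests on the following observation.

\begin{lemma}\label{top}
Let\/ $X$ be a connected set of height\/ $h$ that contains no hub of height\/ $h$. Then\/ $X$ is a subpath of row\/ $h$, at most one column meeting\/ $X$ is a multiple of\/ $2^h$, and\/ $|N_G(X)|\le3$.
\end{lemma}

\begin{proof}
The upper end of a vertical edge is a hub. So no edge of $G[X]$ leaves row $h$, and $X$ is a subpath of that row. Of two consecutive multiples of $2^h$, one is an odd multiple, so $X$ meets at most one multiple of $2^h$. A vertical edge with an end in $X$ goes up to a hub in such a column. Thus at most one vertical edge and at most two horizontal edges leave $X$.
\end{proof}

\section{Excluding a wall}\label{sec:wall}

Our goal in this section is the following.

\begin{lemma}\label{wall}
The wall\/ $W_{12\times12}$ is not an induced minor of\/ $G$.
\end{lemma}

A \emph{star} is a connected subset of one column. It is either a single vertex, or a hub together with some vertices below it; this single vertex or hub is its \emph{center}. Every connected set $D$ intersects some column in a star. Indeed, if $D$ has a hub in its highest row, take the column of that hub. Otherwise $D$ lies in one row by Lemma~\ref{top}, and any column meeting $D$ will do.

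Let $H$ be a connected induced subgraph of $G$. We build a rooted tree $T$ whose nodes are connected subsets of $V(H)$. The root is $V(H)$. For each node $D$, choose a column that intersects $D$ in a star $S(D)$, and let the children of $D$ be the vertex sets of the components of $H[D\setminus S(D)]$. Each child lies strictly to the left or strictly to the right of the chosen column. Put
\[
\chi(D)=S(D)\cup N_H(D).
\]

\begin{lemma}\label{decomp}
With this notation, the following hold.
\begin{enumerate}[{\rm (i)}]
\item\label{d1} $(T,\chi)$ is a tree decomposition of\/ $H$, and\/ $\chi(D)\cap\chi(D')=N_H(D')$ whenever\/ $D'$ is a child of\/ $D$.
\item\label{d2} For each node\/ $D$, we have\/ $N_H(D)\subseteq S^-\cup S^+$, where each of\/ $S^-,S^+\subseteq V(H)$ is empty or a star, $S^-$ lies strictly to the left of all of\/ $D$, and\/ $S^+$ lies strictly to the right of all of\/ $D$.
\end{enumerate}
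\end{lemma}

\begin{proof}
If $D'$ is a child of $D$, then $N_H(D')\subseteq\chi(D)$ and $D'\cap\chi(D)=\varnothing$. This gives the equality in (\ref{d1}). Each vertex $v$ of $H$ belongs to $S(D)$ for exactly one node $D$. Any other node $D'$ with $v\in\chi(D')$ has $v\in N_H(D')$, so it is not the root, and the bag of its parent contains $v$. Hence the nodes whose bags contain $v$ form a subtree. For an edge $uv$ of $H$, take a minimal node $D$ meeting $\{u,v\}$. Then $D\cap\{u,v\}\subseteq S(D)$, so $u,v\in\chi(D)$. This proves (\ref{d1}).

For the root, (\ref{d2}) holds with two empty sets. Suppose it holds for $D$ with $S^-$ and $S^+$, and let $D'$ be a child of $D$, say to the left of $S(D)$. The column of $S(D)$ lies strictly between $D'$ and $S^+$, so $N_H(D')\subseteq S^-\cup S(D)$. Now (\ref{d2}) follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wall}]
Let $F$ be a connected induced minor of $G$ with maximum degree at most three and branch sets $X_v$. Apply Lemma~\ref{decomp} to the subgraph $H$ induced by the union of the branch sets. The sets $\{v\in V(F)\colon X_v\cap\chi(D)\ne\varnothing\}$ are the bags of a tree decomposition of $F$. A star in $H$ with center in $X_v$ meets $X_u$ only if $u$ is equal or adjacent to $v$, so it meets at most four branch sets. Each $\chi(D)$ is covered by at most three stars in $H$. Therefore $\tw(F)\le 11$, and $F$ is not $W_{12\times12}$.
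\end{proof}

\section{Excluding a complete bipartite graph}

Here we prove the other half of Theorem~\ref{main}(\ref{m2}).

\begin{lemma}\label{biclique}
The graph\/ $K_{8,8}$ is not an induced minor of\/ $G$.
\end{lemma}

For $p\in\poi$, a \emph{$p$-fence} is a column that is a multiple of $2^p$. We first show that low anticomplete sets share few fences, and then that a low set with many high neighbors meets many fences.

\begin{lemma}\label{cross}
If\/ $X$ and\/ $Y$ are anticomplete connected sets of height at most\/ $p$, then at most one\/ $p$-fence meets both of them.
\end{lemma}

\begin{proof}
Suppose that both sets meet the $p$-fences $f<f'$. Take shortest paths $Q$ in $X$ and $R$ in $Y$ from column $f$ to column $f'$. Each of them meets exactly the columns $f,f+1,\ldots,f'$. By symmetry, assume that the height $h$ of $Q$ is at least that of $R$. Since $h\le p$, both $f$ and $f'$ are multiples of $2^h$, so $Q$ contains a hub of height $h$ by Lemma~\ref{top}. But $R$ meets the column of this hub at height at most $h$, contrary to $X$ and $Y$ being anticomplete.
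\end{proof}

\begin{lemma}\label{climb}
Let\/ $B$ be a connected set of height at most\/ $p$. Let\/ $A_1,\ldots,A_m$ be pairwise anticomplete connected sets, each containing a vertex of\/ $N_G(B)$ and a hub of height at least\/ $p$. Then\/ $B$ meets at least\/ $m-2$ $p$-fences.
\end{lemma}

\begin{proof}
In $A_j$, take a shortest path $Q_j$ from $N_G(B)$ to a hub of height at least $p$, and call this hub $a_j$. A walk starting in $B$ can first exceed height $p$ only at a hub. So every vertex of $Q_j$ other than $a_j$ has height at most $p$.

The hubs $a_1,\ldots,a_m$ lie in distinct $p$-fences. Suppose that two of them, $a_i$ and $a_j$, lie strictly to the right of all of $B$, with $a_j$ farther right. As $Q_j$ starts in $N_G(B)$, it meets the column of $a_i$, and it does so at height at most $p$. This is impossible, because $A_i$ and $A_j$ are anticomplete. Thus at most one of the hubs lies strictly to the right of $B$, and likewise at most one lies strictly to its left. The columns of the others meet $B$.
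\end{proof}

\begin{proof}[Proof of Lemma \ref{biclique}]
Suppose otherwise. Let $A_1,\ldots,A_8$ and $B_1,\ldots,B_8$ be the branch sets of the two sides, each list in nondecreasing order of height. Every branch set has at least eight neighbors, so it has a hub in its highest row by Lemma~\ref{top}. Let $p$ be the height of $A_3$. By symmetry, we may assume that $B_3$ has height at most $p$. Then $A_1,A_2,B_1,B_2,B_3$ have height at most $p$, and each of the six sets $A_3,\ldots,A_8$ contains a hub of height at least $p$.

By Lemma~\ref{climb}, each of $B_1,B_2,B_3$ meets at least four $p$-fences. Put $d=2^p$, and let $f_j$ be the leftmost $p$-fence that meets $B_j$. Then $B_j$ meets $f_j$, $f_j+d$, $f_j+2d$ and $f_j+3d$. Renumber these three sets so that $f_1\le f_2\le f_3$.

We now apply Lemma~\ref{cross} three times. First, $B_1$ lies strictly to the left of $f_2+d$, since otherwise it would share $f_2$ and $f_2+d$ with $B_2$. Second, $f_3\ge f_2+3d$, since otherwise $B_3$ would share $f_3$ and $f_3+d$ with $B_2$. So $B_3$ lies strictly to the right of $f_2+2d$. Each of $A_1$ and $A_2$ contains a neighbor of $B_1$ and a neighbor of $B_3$, and therefore meets both $f_2+d$ and $f_2+2d$. This contradicts Lemma~\ref{cross}.
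\end{proof}

\section{Outerstring induced subgraphs}

The main statement of this section concerns thetas.

\begin{lemma}\label{width}
If an induced subgraph\/ $H$ of\/ $G$ has no induced\/ $2^g$-long theta, then\/ $\tw(H)\le7$.
\end{lemma}

The hypothesis is used only through the next lemma.

\begin{lemma}\label{attach}
Let\/ $S$ be a star, and let\/ $D$ be a connected set that avoids the column of\/ $S$. If\/ $|N_G(D)\cap S|\ge3$, then\/ $G[S\cup D]$ contains an induced\/ $2^g$-long theta.
\end{lemma}

\begin{proof}
Let $x$ be the column of $S$, and assume by symmetry that $D$ lies to its right. The center $b$ of $S$ is a hub, so $x$ is a multiple of $2^g$. Column $x+1$ has no vertical edges, so each vertex of $D$ in that column has at most one neighbor in $D$. Choose distinct $s_1,s_2,s_3\in N_G(D)\cap S$, and let $u_1,u_2,u_3$ be their respective neighbors in $D$. These are distinct vertices of column $x+1$.

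Take a shortest path $P$ in $G[D]$ from $u_1$ to $u_2$; it avoids $u_3$. Take a shortest path $Q$ in $G[D]$ from $u_3$ to $P$, ending at $c\in V(P)$. In $Q\setminus P$, only the vertex preceding $c$ has neighbors in $P$. It has just one: two of them would be within distance two along $P$, giving a cycle of length at most four, contrary to Lemma~\ref{easy}. Also $c\ne u_1,u_2$, since each of these has only one neighbor in $D$. Hence $P\cup Q$ is an induced subdivision of $K_{1,3}$ with branch vertex $c$ and leaves $u_1,u_2,u_3$. The leaves are its only vertices in column $x+1$.

It follows that $V(P\cup Q)\cup\{b,s_1,s_2,s_3\}$ induces three internally disjoint paths from $b$ to $c$, whether or not $b$ is one of the $s_j$. As $c$ has degree three, its column is a multiple of $2^g$ greater than $x$. So each of the three paths has length at least $2^g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{width}]
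We may assume that $H$ is connected. Take the tree decomposition $(T,\chi)$ of Section~\ref{sec:wall}, and fix a node $D$. It suffices to show that the torso at $D$ has treewidth at most seven.

By Lemmas~\ref{decomp}(\ref{d2}) and~\ref{attach}, we have $|N_H(D)|\le4$. Delete $N_H(D)$ and the center of $S(D)$ from the torso. The remaining vertices lie in $S(D)$ and are pairwise nonadjacent in $H$. By Lemma~\ref{decomp}(\ref{d1}), two of them are adjacent in the torso only if both belong to $N_H(D')$ for some child $D'$ of $D$. A vertex of $S(D)$ has at most two neighbors outside its column, so it belongs to $N_H(D')$ for at most two children $D'$. By Lemma~\ref{attach}, each $N_H(D')$ contains at most two vertices of $S(D)$. So what remains of the torso has maximum degree at most two, and hence treewidth at most two. We deleted at most five vertices, so the torso has treewidth at most seven.
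\end{proof}

It remains to relate thetas to outerstring graphs. The next fact is known \cite[Lemma 5.6]{CFHSW}, and the obstruction behind it, two alternating disjoint curves, goes back to Sinden \cite{Sinden}. We include a direct proof.

\begin{lemma}\label{theta}
No\/ $4$-long theta is an outerstring graph.
\end{lemma}

\begin{proof}
Suppose that a $4$-long theta with ends $a,b$ and paths $P_1,P_2,P_3$ is outerstring. On each $P_j$, choose an interior vertex $c_j$ adjacent to neither end. The vertices $a,b,c_1,c_2,c_3$ are pairwise nonadjacent, so their feet are distinct. Close the axis to a circle by a point at infinity. The feet of $a$ and $b$ divide this circle into two arcs, one of which contains the feet of two of the $c_j$. We may thus assume that the feet of $a,c_1,c_2,b$ appear in this cyclic order.

The subpath of $P_2$ from $a$ to $c_2$ is anticomplete to the subpath of $P_1$ from $c_1$ to $b$. Their curves therefore contain two disjoint arcs in the closed upper half-plane, one joining the feet of $a$ and $c_2$, the other joining the feet of $c_1$ and $b$. These pairs of feet alternate, which contradicts the Jordan curve theorem.
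\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Properties (\ref{m3}) and (\ref{m4}) become stronger as $g$ grows, so we may assume that $g\ge2$. Let $G=G_k^g$. Lemma~\ref{easy} gives (\ref{m1}), (\ref{m3}) and (\ref{m4}). Since $K_{8,8}$ is an induced subgraph of $K_{12,12}$, Lemmas~\ref{wall} and~\ref{biclique} give (\ref{m2}). Finally, $2^g\ge4$, so an outerstring induced subgraph of $G$ has no induced $2^g$-long theta by Lemma~\ref{theta}. Its treewidth is at most seven by Lemma~\ref{width}, which proves (\ref{m5}).
\end{proof}

Lemmas~\ref{wall}, \ref{biclique} and~\ref{width} hold for every $g\in\poi$. Together they give the following explicit form of \cite[Theorem 6.2]{CFHSW}, where the theta is guaranteed to be $(2^g-1)$-long. We make no claim that the constants are best possible.

\begin{theorem}\label{stronger}
For all\/ $g,k\in\poi$, neither\/ $W_{12\times12}$ nor\/ $K_{8,8}$ is an induced minor of\/ $G_k^g$, and every induced subgraph of\/ $G_k^g$ of treewidth at least eight contains an induced\/ $2^g$-long theta.
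\end{theorem}

\end{document}
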